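\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\sKom}{sKom}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cinf}{\mathrm{C}_{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
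\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Commutative Algebras and Field Theories on All 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper associated to a cyclic homotopy commutative algebra a field theory
defined on connected sums of balls, solid tori and copies of $S^1\times S^2$.
We construct theories defined on all oriented 3-dimensional cobordisms. Every
unital cyclic $\Cinf$ algebra gives one after it is tensored with a
four-dimensional exterior algebra. Every commutative Frobenius algebra without
a field factor gives one as it stands, with values in finite dimensional vector
spaces. Two obstructions show that the unrestricted extension statement is
false.
\end{abstract}

\maketitle

\section{Introduction}

Costello proved that a cyclic $\mathrm{A}_\infty$ algebra determines a
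2-dimensional field theory in which the circle receives the Hochschild complex
\cite{Cos}. Cooper \cite{Coo} looked for the commutative counterpart one
dimension higher. He introduced a differential graded category $\cM$ of all
oriented 3-dimensional cobordisms, and defined a 3-dimensional topological field
theory to be an h-split module over it. His construction takes place in two
small subcategories,
$$\cO\subset\mathcal{OC}\subset\cM .$$
In $\cO$ the surfaces are spheres and the 3-manifolds are punctured connected
sums of copies of $S^1\times S^2$. In $\mathcal{OC}$ solid torus summands are
allowed as well. His main theorem identifies $\cO$ modules with cyclic $\Cinf$
algebras, induces them to $\mathcal{OC}$, and describes the complex attached to
the torus in terms of Harrison homology.

Extension by induction has since been developed much further \cite{WW,BSZ}. In
the commutative case, Bianchi and Zhang \cite{BZ} extend every $E_\infty$
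Frobenius algebra to a category whose objects are arbitrary spaces. Their
cobordisms are built from the outgoing end by attaching a graph, so general
3-manifolds are not included. Li \cite{Li} allows arbitrary 3-manifolds, but
only spheres as boundaries.

Here we treat the whole of $\cM$. Say that a cyclic $\Cinf$ algebra
\emph{extends} when its $\cO$ module is quasi-isomorphic to the restriction of
an h-split $\cM$ module. In such a theory every surface has finite dimensional
homology, so a construction other than induction is needed. In particular, our
theories do not assign the Hochschild or Harrison complex to the torus.

The ground field $k$ has characteristic zero. Let $E=\Lambda(\eta,\eta')$ be the
exterior algebra on generators of degrees $1$ and $-1$, with trace
$\eps(\eta\eta')=1$, $\eps(1)=0$. For an abelian group $H$, let $\|H\|$ be its
order if it is finite, and $0$ otherwise.

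\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item For every unital cyclic $\Cinf$ algebra $A$, the algebra $A\otimes E$
extends.

\item Let $(A,\eps)$ be a finite dimensional commutative dg Frobenius algebra.
Suppose that each local factor of $A$ has non-zero homology, is not a field, and
has Euler characteristic $\chi\geq0$. Then $A$ itself extends, to a symmetric
monoidal functor $Z$ from oriented 3-dimensional cobordisms to chain complexes
with $Z(S^2)=A$. If $A$ lies in degree $0$, then so does every $Z(\Sigma)$. For
$M$ closed and connected,
\begin{equation}\label{closed}
Z(M)=\eps(1)\,\|H_1(M;\ZZ)\|^2+\chi(A)\sum_{0\neq w\in H^1(M;\ZZ/2)}
\|H_1(M;\ZZ_w)\|^2 ,
\end{equation}
where $\ZZ_w$ denotes the integers twisted by $w$.

\item Let $k=\QQ$. The algebra $\QQ$ with $\eps(1)=\lambda$ extends only if
$1/\lambda$ is an integer, and it does extend if $1/\lambda$ is a positive
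integer. There is a unital cyclic $\Cinf$ algebra which does not extend,
although its homology algebra satisfies the hypotheses of \textup{(2)}.
\end{enumerate}
\end{theorem}

Thus the factor $E$ cannot be dropped from (1), and in (2) one can neither allow
arbitrary field factors nor replace strict algebras by homotopy algebras. For
ungraded algebras the conditions on homology and on $\chi$ are automatic. The
non-semisimple factors then impose no condition at all.

\begin{corollary}\label{ordinary}
A commutative Frobenius algebra over $k$ is the algebra of the $2$-sphere in a
3-dimensional TQFT with values in finite dimensional vector spaces if and only
if each of its field factors is.
\end{corollary}

Two questions are not settled here. We do not know whether a graded local
algebra with $\chi<0$ can extend, and we do not determine exactly which traces
on a field occur.

Sawin \cite{Saw} showed that, over an algebraically closed field, every TQFT is
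a sum of \emph{simple} theories, whose sphere algebra is one dimensional, and
\emph{nilpotent} theories, whose sphere algebra is local and not a field. He
constructed nilpotent theories in dimension two. To our knowledge, none with
values in vector spaces was known in dimension three, even for $k[x]/(x^2)$.
Unitary theories and once-extended theories have semisimple sphere algebras
\cite{Saw,BDSV,Reu}. The non-semisimple theories of \cite{KL,BCGP,DGGPR,RuW}
are defined on restricted or decorated cobordisms.

Several ingredients of the construction are classical. The exterior algebra on
the first homology of a surface underlies the theory of Frohman and Nicas
\cite{FN}. That theory is functorial only up to sign and up to a factor which
vanishes when a gluing creates a loop \cite{Ker}; see \cite{MR} for a symmetric
monoidal version on sutured manifolds. We use it in the form of Lescop's
Alexander function \cite{Les,FM}, with coefficients in $\ZZ[i]$ to remove the
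signs. It can be coupled to any algebra on which loops act by zero, and this
gives (1). For (2) we enlarge $A$ until loops act by zero, and then remove the
new elements by summing over local systems, as in finite gauge theory
\cite{FQ,SW}. The guide for this step is the graded theory which Rozansky and
Witten predicted for a hyperk\"ahler target \cite{RW}, taken here to be a
finite quotient of a complex torus.

Sections \ref{algebra}--\ref{twisted} prepare the algebra and the topology. The
three parts of theorem \ref{main} are proved in sections \ref{stable},
\ref{extension} and \ref{torus}.

\section{Algebra}\label{algebra}

We write $\Kom$ for chain complexes over $k$, and $\sKom$ for chain complexes of
super vector spaces. In $\sKom$ the \emph{parity} is independent of the degree,
and the symmetry uses the product of the two Koszul signs. The categorical trace
is denoted by $\str$, and $\chi=\str(1)$. Throughout,
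$$R=\ZZ[i]\quad\text{ and }\quad G=R^\times=\{\pm1,\pm i\}.$$

\subsection{Frobenius Algebras}

A \emph{Frobenius algebra} in $\Kom$ or $\sKom$ is a finite dimensional unital
commutative algebra $A$ with a morphism $\eps:A\to k$ such that the pairing
$\eps(aa')$ is non-degenerate. Let $b\in A\otimes A$ be the inverse of the
pairing and $\mu$ the product. Contracting two forms $\eps(a_1\cdots a_m)$ along
$b$ gives another such form. If $g$ is an automorphism preserving $\eps$, then
\begin{equation}\label{handle}
\eps\big(a\cdot\mu(1\otimes g)(b)\big)=\str\big(x\mapsto a\,g(x)\big).
\end{equation}
The element $h=\mu(b)$ is the \emph{handle element}. For the algebra $E$ the
right hand side vanishes when $g=1$, so $h=0$.

Idempotents are cycles, so $A$ is a product of local Frobenius algebras. If $A$
is local and some boundary $da$ is a unit, then $1=d(a(da)^{-1})$ and $A$ is
acyclic. So for a local algebra with non-zero homology, the projection $u$ to
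the residue field is a chain map.

A \emph{cyclic $\Cinf$ algebra} is a finite dimensional $\Cinf$ algebra, with
operations $m_n$ of degree $n-2$, together with a non-degenerate invariant
symmetric pairing of degree $0$. It is \emph{unital} when there is a cycle $1$
which is a unit for $m_2$ and on which the $m_n$, $n\geq3$, vanish. A unit is
natural in our setting, since the 3-ball provides one on homology.

\subsection{Thickening a Local Algebra}

The handle element of a non-zero ungraded algebra is never zero, because
$\eps(h)=\dim A$. The next lemma adds elements which cancel it.

\begin{lemma}\label{thicken}
Let $A\neq k$ be a local Frobenius algebra in $\Kom$ with residue field $k$ and
non-zero homology. There is a Frobenius algebra $(\tA,\tilde\eps)$ in $\sKom$,
with an action of $G$ preserving $\tilde\eps$ and an invariant augmentation
$u:\tA\to k$, such that:
\begin{enumerate}
\item[(a)] $\tA^G=A$ and $\tilde\eps|_A=4\eps$;
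\item[(b)] $-1\in G$ acts as the parity operator;
\item[(c)] $(u\otimes u)(\tilde b)=0$, where $\tilde b$ is the inverse of the
pairing;
\item[(d)] $\str(x\mapsto a\,g(x))$ is $4\chi(A)u(a)$ for $g=-1$, and is $0$ for
$g=1,\pm i$.
\end{enumerate}
If $A$ lies in degree $0$, then so does $\tA$.
\end{lemma}

\begin{proof}
Let $s\in A$ be the cycle of degree $0$ with $\eps(sa)=u(a)$ for all $a$. Then
$as=u(a)s$. Since $s$ annihilates $\ker u\neq0$, it is not a unit, and so
$u(s)=0$.

Let $P$ be the super vector space in degree $0$ with even part $k$ and odd part
$R\otimes_\ZZ k=k^2$. Let $i\in G$ act by $-1$ on the even part and by
multiplication on the odd part. The product on $k$ and the determinant on $k^2$
give an invariant, non-degenerate, supersymmetric pairing on $P$. Tensoring with
the pairing of $A$ gives a pairing $\beta$ on the complex $U=A\otimes P$. Set
$\tA=A\oplus U$, and for $a\in A$ and $x,x'\in U$ define
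$$a\cdot x=u(a)x,\qquad x\cdot x'=\beta(x,x')s,\qquad
\tilde\eps(a+x)=4\eps(a),\qquad u(a+x)=u(a).$$
The product is a commutative chain map. It is associative because $as=u(a)s$ and
$u(s)=0$. The summands $A$ and $U$ are orthogonal, and the pairing on $U$ is
$4\beta$, so $\tA$ is Frobenius.

Properties (a) and (b) are clear. Property (c) holds because
$(u\otimes1)(\tilde b)=s/4$. The ideal $\ker u$ is nilpotent and invariant, so
the trace in (d) vanishes for $a\in\ker u$. For $a=1$ it is
$\chi(A)\str(g|_{k\oplus P})$. The last factor is $1+1-2$ for $g=1$, is $1-1-0$
for $g=\pm i$, and is $1+1+2$ for $g=-1$.
\end{proof}

\subsection{Berezin Integrals}

For a finitely generated $R$ module $H$, let $\Lambda H$ be the exterior algebra
over $k$ on $H\otimes_\ZZ k$. We place it in degree $0$ and give the generators
odd parity. Thus $\Lambda(H\oplus H')=\Lambda H\otimes\Lambda H'$ in $\sKom$.

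\begin{definition}{($v_H$, $\int_H$)}
Choose an $R$ basis $e_1,\ldots,e_r$ of $H/\Tors H$ and set
$$v_H=\frac{1}{|\Tors H|}\;e_1\wedge ie_1\wedge\cdots\wedge e_r\wedge ie_r .$$
Let $\int_H:\Lambda H\to k$ send $v_H$ to $1$ and vanish on the lower exterior
powers.
\end{definition}

An $R$ linear automorphism of $R^r$ has determinant $1$ over $\ZZ$, so $v_H$
does not depend on the basis. Both $v_H$ and $\int_H$ are even, and
$\int_H1=\|H\|$. For an exact sequence $0\to H'\to H\to H''\to0$ we have
\begin{equation}\label{mult}
v_H=v_{H'}\wedge v_{H''},
\end{equation}
for any lift of $v_{H''}$. Indeed, let $j$ be the index of $H'/\Tors H'$ in its
saturation in $H/\Tors H$. The wedge of the two lattice volumes is $j$ times the
lattice volume of $H$, and the snake lemma gives
$j\,|\Tors H|=|\Tors H'|\,|\Tors H''|$. There is no sign, since all of the
volumes are positive for the complex orientations.

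\section{Cobordisms and Field Theories}\label{cobordisms}

In this section we recall the categories $\cM$ and $\cO$. We then reduce the
construction of a theory to a single gluing identity.

\subsection{The Categories $\cM$ and $\cO$}

Let $\Cob$ be the usual category of closed oriented surfaces and diffeomorphism
classes of oriented cobordisms. Write $\Gamma(M)$ for the mapping class group of
$M$ relative to its boundary.

\begin{definition}{($\cM$, TFT \cite{Coo})}
The dg symmetric monoidal category $\cM$ has the objects of $\Cob$, and
$$\cM(\Sigma_0,\Sigma_1)=\bigoplus_{M\in\Cob(\Sigma_0,\Sigma_1)}
C_*(B\Gamma(M);k).$$
A \emph{module} is a lax symmetric monoidal dg functor to $\Kom$. It is
\emph{h-split} when its monoidal structure maps are quasi-isomorphisms. A
\emph{3-dimensional topological field theory} is an h-split $\cM$ module.
\end{definition}

The category $H_0(\cM)$ is the linearization of $\Cob$. So a symmetric monoidal
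functor $\Cob\to\Kom$ is a field theory, which we call \emph{strict}.
Conversely, the homology of a field theory is a symmetric monoidal functor from
$\Cob$ to graded vector spaces. Its values are dualizable, and hence finite
dimensional.

The subcategory $\cO$ has unions of spheres as objects. Its connected morphisms
come from the manifolds $M_{g,n}$ obtained by removing $n$ balls from
$\#^gS^1\times S^2$. We use the following two results.

\begin{theorem}{(\cite[sections 4 and 5]{Coo})}\label{graphs}
The category $\cO$ is quasi-isomorphic to the dg category of graphs whose
vertices are labelled by the cyclic $\Cinf$ operations. Connected graphs of
genus $g$ with $n$ legs correspond to chains on $B\Gamma(M_{g,n})$.
\end{theorem}

\begin{theorem}{(\cite{Cos}; see also \cite[section 2]{Coo})}\label{transfer}
For a quasi-isomorphism of dg symmetric monoidal categories, restriction and
derived induction of modules are inverse to each other up to quasi-isomorphism.
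\end{theorem}

Graphs act on a cyclic $\Cinf$ algebra by contraction of tensors, and this
defines its $\cO$ module. For a Frobenius algebra the graphs of positive degree
act by zero. So a strict theory whose sphere algebra is $A$ is an extension
of $A$.

\subsection{Gluing Data}

It is convenient to regard every boundary component as incoming.

\begin{definition}{(gluing data)}
\emph{Gluing data} $(V,c,z)$ consist of
\begin{enumerate}
\item a finite dimensional complex $V(\Sigma)$ and a symmetric morphism
$c_\Sigma:k\to V(\Sigma)\otimes V(\Sigma)$, for each closed connected orientable
surface $\Sigma$;
\item a morphism $z_M:V(\partial M)\to k$, for each compact connected orientable
3-manifold $M$.
\end{enumerate}
These are natural under all diffeomorphisms, and are extended to disconnected
manifolds by tensor product. The data are \emph{consistent} when
\begin{equation}\label{glue}
z_{M'}=z_M(c_\Sigma\otimes-)
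\end{equation}
whenever $M$ is obtained by cutting a connected $M'$ along a closed connected
two-sided surface $\Sigma$ in its interior.
\end{definition}

\begin{lemma}\label{functor}
Consistent gluing data in $\Kom$ define a strict theory.
\end{lemma}

\begin{proof}
For a cobordism $M$ from $\Sigma_0$ to $\Sigma_1$, set
$$Z(M)=(z_M\otimes1)(1\otimes c_{\Sigma_1}):V(\Sigma_0)\to V(\Sigma_1).$$
Applying \eqref{glue} to one component of the middle surface at a time gives
$Z(N\circ M)=Z(N)Z(M)$. In particular $Z(\Sigma\times I)$ is an idempotent.
Define $Z(\Sigma)$ to be its image, so that $Z$ becomes a functor. It takes
disjoint unions to tensor products. The symmetry of $\Cob$ is a union of
cylinders with permuted ends, so it is sent to the symmetry of $\Kom$.
\end{proof}

\subsection{Summing over Local Systems}

A \emph{local system} will mean a local system $L$ of free $R$ modules of rank
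one. On a connected space its automorphism group is $G$, and its isomorphism
class is given by its holonomy $\pi_1\to G$. \emph{Equivariant gluing data}
$(W,c,z)$ are defined as above, in $\sKom$, for manifolds equipped with a local
system. They must be natural under isomorphisms of local systems too. In
\eqref{glue}, the local systems on $M$ and $\Sigma$ are pulled back from $M'$.

The following is the standard orbifold construction \cite{FQ,SW}. Let
$V(\Sigma)$ be the complex of families $x_L\in W(\Sigma,L)$ which are compatible
with isomorphisms, so that $V(\Sigma)\cong\bigoplus_{[L]}W(\Sigma,L)^G$. Define
\begin{equation}\label{orbifold}
(c_\Sigma)_{L,L'}=\sum_{\varphi:L\cong L'}(1\otimes\varphi)\,c_{\Sigma,L}
\quad\text{ and }\quad
z_M(x)=\sum_{[L]}\frac{z_{M,L}(x_{L|\partial M})}{|\Aut L|}.
\end{equation}

\begin{lemma}\label{gauge}
If the equivariant data are consistent, then so are the data \eqref{orbifold}.
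\end{lemma}

\begin{proof}
Naturality shows that $c_\Sigma$ is a symmetric element of
$V(\Sigma)^{\otimes2}$. The formula for $z_M$ is multiplicative under disjoint
union. A local system on $M'$ is a local system $L$ on $M$ together with an
isomorphism $\varphi$ between its restrictions to the two copies of $\Sigma$.
Therefore,
$$z_M(c_\Sigma\otimes-)=\sum_{[L]}\frac1{|\Aut L|}\sum_\varphi
z_{M',(L,\varphi)} .$$
The orbits of $\Aut L$ on the set of $\varphi$ are the isomorphism classes of
local systems on $M'$ lying over $[L]$. The stabilizers are their automorphism
groups. So the right hand side is $z_{M'}$.
\end{proof}

\section{Twisted Homology}\label{twisted}

In this section we define equivariant gluing data from first homology. They are
not consistent, and we compute exactly how \eqref{glue} fails. All homology and
cohomology is taken with coefficients in the given local system $L$.

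A connected space $X$ is \emph{untwisted} when $L$ is trivial on it, and
\emph{twisted} otherwise. Put $o(X)=|\Tors H_0(X)|$. If $X$ is untwisted then
$H_0(X)\cong R$ and $o(X)=1$. If the holonomy group is generated by $g\neq1$
then $H_0(X)\cong R/(1-g)$ and $o(X)=|1-g|^2$. For a connected 3-manifold, set
$$\nu(M)=\begin{cases}o(M)&\text{if some component of $\partial M$ is twisted,}\\
o(M)^2&\text{otherwise.}\end{cases}$$
Both $o$ and $\nu$ are extended multiplicatively to disjoint unions.

\begin{definition}{($F,\gamma,t$)}\label{torsiondata}
Let $\Delta$ be the map of exterior algebras induced by $x\mapsto(x,-x)$, and
$\iota$ the map induced by $H_1(\partial M)\to H_1(M)$. Define
$$F(\Sigma)=\Lambda H_1(\Sigma),\qquad
\gamma_\Sigma=o(\Sigma)\,\Delta(v_{H_1(\Sigma)}),\qquad
t_M(\alpha)=\frac1{\nu(M)}\int_{H_1(M)}\iota(\alpha).$$
\end{definition}

The element $\gamma_\Sigma$ is symmetric because $v_{H_1(\Sigma)}$ is even. Write
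$$Q_j(M)=\coker\big(H_j(\partial M)\to H_j(M)\big).$$
If $Q_1(M)$ is infinite, then $\iota$ misses the top exterior power and $t_M=0$.

\begin{lemma}\label{duality}
Let $M$ be connected. Then $Q_1(M)$ is finite if and only if $Q_2(M)$ is. If
they are finite and $M$ is twisted, then $\nu(M)=o(M)\,|Q_2(M)|$.
\end{lemma}

\begin{proof}
The sequence of the pair and Poincar\'e--Lefschetz duality give
$$Q_2(M)\cong\ker\big(H_2(M,\partial M)\to H_1(\partial M)\big)
\cong\ker\big(H^1(M)\to H^1(\partial M)\big).$$
The standard inner product on $R$ makes $L$ self-dual as a local system of
abelian groups. So the last kernel is rationally dual to $Q_1(M)$, which proves
the first claim.

If the kernel is finite, it is the kernel of the map on torsion subgroups. For
untwisted $X$ the group $H^1(X)$ is torsion free. For twisted $X$ we have
$H^0(X;L\otimes\QQ)=0$, and hence $\Tors H^1(X)=H^0(X;L\otimes\QQ/\ZZ)$. This is
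the subgroup of $\QQ(i)/R$ fixed by the holonomy, which has order $o(X)$.
Restriction to a twisted boundary component is an inclusion of such subgroups.
So $|Q_2(M)|$ is $1$ if there is a twisted boundary component, and $o(M)$ if
there is none.
\end{proof}

Suppose that $M$ is obtained by cutting a connected $M'$ along $\Sigma$. Exactly
one of the following cases occurs.
\begin{enumerate}
\item[(I)] $\Sigma$ is twisted.
\item[(II)] $M$ has two components, at least one of which is untwisted.
\item[(III)] $M$ is connected and untwisted, and $M'$ has holonomy $g\neq1$
along a loop which crosses $\Sigma$ once.
\item[(IV)] $M$ is connected and $M'$ is untwisted.
\item[(V)] $\Sigma$ is untwisted and every component of $M$ is twisted.
\end{enumerate}

\begin{theorem}\label{torsionglue}
In cases \textup{(I)} and \textup{(II)} we have
$t_M(\gamma_\Sigma\otimes-)=t_{M'}$. In case \textup{(III)} we have
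$t_M(\gamma_\Sigma\otimes-)=|1-g|^4\,t_{M'}$. In cases \textup{(IV)} and
\textup{(V)} we have $t_{M'}=0$.
\end{theorem}

\begin{proof}
Let $\delta_j:H_j(\Sigma)\to H_j(M)$ be the difference of the two inclusions.
The Mayer--Vietoris sequence reads
\begin{multline*}
H_2(\Sigma)\to H_2(M)\to H_2(M')\to H_1(\Sigma)\xrightarrow{\delta_1}H_1(M)\\
\to H_1(M')\to H_0(\Sigma)\xrightarrow{\delta_0}H_0(M)\to H_0(M')\to0 .
\end{multline*}
Since $\partial M'$ lies in $M$, the group $Q_{j+1}(M')$ surjects onto
$\ker\delta_j$.

In cases (IV) and (V), $H_0(\Sigma)\cong R$. In (IV) the map $\delta_0$ is zero,
and in (V) its target is finite. So $\ker\delta_0$ is infinite and $t_{M'}=0$.

In the other cases $\ker\delta_0$ is finite. In (I) the group $H_0(\Sigma)$ is
finite. In (II) the group $H_0(\Sigma)$ maps isomorphically to $H_0$ of an
untwisted side. In (III) the map $\delta_0$ is multiplication by $1-g$, up to a
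unit.

By definition,
$$t_M(\gamma_\Sigma\otimes\alpha)=\frac{o(\Sigma)}{\nu(M)}
\int_{H_1(M)}\delta_1(v_{H_1(\Sigma)})\wedge\iota(\alpha).$$
If $\ker\delta_1$ is infinite, this vanishes. Then $Q_2(M')$ is infinite too, so
$t_{M'}=0$ by lemma \ref{duality}, and the theorem holds.

Suppose that $\ker\delta_1$ is finite. We apply \eqref{mult} three times. First,
$\delta_1(v_{H_1(\Sigma)})=v_{\im\delta_1}/|\ker\delta_1|$. Second, integrating
against $v_{\im\delta_1}$ over $H_1(M)$ is integrating over $\coker\delta_1$.
Third, $\int_{H_1(M')}=|\ker\delta_0|\int_{\coker\delta_1}$. Together these give
$$t_M(\gamma_\Sigma\otimes-)=\kappa\,t_{M'},\qquad
\kappa=\frac{o(\Sigma)\,\nu(M')}{\nu(M)\,|\ker\delta_0|\,|\ker\delta_1|}.$$
It remains to compute $\kappa$ when $t_{M'}\neq0$. Then $Q_1(M')$ and $Q_2(M')$
are finite.

In case (I) we have $H_2(\Sigma)=0$, so there is an exact sequence
$$0\to Q_2(M)\to Q_2(M')\to\ker\delta_1\to0 .$$
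All of the groups $H_0$ are finite, so $o(\Sigma)\,o(M')=|\ker\delta_0|\,o(M)$.
Lemma \ref{duality}, applied to $M'$ and to the components of $M$, now gives
$\kappa=1$.

In cases (II) and (III) the homology of $\Sigma$ is torsion free. So both
kernels vanish and $\kappa=\nu(M')/\nu(M)$. In (II), attaching an untwisted
piece changes neither the holonomy group nor the set of twisted boundary
components, so $\kappa=1$. In (III), $\nu(M)=1$ and $\partial M'$ is untwisted,
so $\kappa=o(M')^2=|1-g|^4$.
\end{proof}

\section{Stable Extension}\label{stable}

In this section we prove theorem \ref{main}(1). Only the constant local system
$R$ is used. We regrade $\Lambda H_1(X;R)$ by placing $H_1(X;\ZZ)$ in degree $1$
and $iH_1(X;\ZZ)$ in degree $-1$, so that the degree takes over the role of the
parity. Every volume element then has degree $0$, and $(F,\gamma,t)$ become
gluing data in $\Kom$.

Define a map $F(M)$ for each cobordism as in the proof of lemma \ref{functor}. A
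composite $N\circ M$ has a \emph{gluing graph}. Its vertices are the components
of $M$ and $N$, and its edges are the components of the middle surface. Cases
(II) and (IV) of theorem \ref{torsionglue} give
\begin{equation}\label{half}
F(N\circ M)=\begin{cases}F(N)F(M)&\text{if the gluing graph is a forest,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
In particular $F(\Sigma\times I)$ is an idempotent. Let $\bar F(\Sigma)$ be its
image.

For a finite set $S$ with $|S|\geq3$, let $\cP(S)$ be the complex of the cyclic
$\Cinf$ operad with legs $S$. For $|S|=1$ or $2$, let $\cP(S)=k$, representing
the forms $\langle1,-\rangle$ and $\langle-,-\rangle$. Grafting the one-legged
element is insertion of a strict unit. Since the $\Cinf$ operad resolves the
commutative operad, the augmentations $\cP(S)\to k$ are quasi-isomorphisms.

\begin{definition}{($\cT$)}
The \emph{forest category} $\cT$ has finite sets as objects, and
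$$\cT(I,J)=\bigoplus_{\pi}\ \bigotimes_{S\in\pi}\cP(S),$$
where $\pi$ runs over the partitions of $I\sqcup J$ into non-empty blocks.
Composition is grafting. A composite is declared to be zero when the grafting
creates a cycle or a component without legs.
\end{definition}

This is a dg symmetric monoidal category, and $\cT\to H_0(\cT)$ is a
quasi-isomorphism. The partitions form a basis of the morphisms of $H_0(\cT)$.

\begin{theorem}
If $A$ is a unital cyclic $\Cinf$ algebra, then $A\otimes E$ extends.
\end{theorem}

\begin{proof}
The value of a labelled graph on $A\otimes E$ is the tensor product of its value
on $A$ with the value of the underlying graph on the Frobenius algebra $E$. The
second factor is zero if the graph has a cycle, because the handle element of
$E$ is zero. It is zero on a tree without legs, because $\eps(1)=0$. Hence
$A\otimes E$ is a $\cT$ module. By theorem \ref{transfer}, it is
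quasi-isomorphic to the restriction of an $H_0(\cT)$ module $Y$, which is
therefore h-split.

For a cobordism $M$ without closed components, let $[M]$ be the partition of
$\pi_0(\partial M)$ by the components of $M$. If $M$ has a closed component, let
$[M]=0$. Define
$$Z(\Sigma)=Y(\pi_0\Sigma)\otimes\bar F(\Sigma)\quad\text{ and }\quad
Z(M)=Y([M])\otimes F(M).$$
If the gluing graph of $N\circ M$ is a forest, both factors respect the
composition. If it has a cycle, then $Z(N)Z(M)=0$ because $[N][M]=0$, and
$Z(N\circ M)=0$ by \eqref{half}. So $Z$ is a functor on $\Cob$. The monoidal
structure maps of $Y$ make it an h-split $\cM$ module.

We have $\bar F(S^2)=k$. The map $F(M_{g,n})$ is $1$ for $g=0$ and is $0$ for
$g>0$. So the restriction of $Z$ to $\cO$ is pulled back from $Y$ along the
functor $\cO\to H_0(\cT)$ which kills positive genus. On graphs this functor
factors through $\cT$, so the restriction is quasi-isomorphic to the module of
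$A\otimes E$.
\end{proof}

\section{Extension and Twisted Sectors}\label{extension}

In this section we prove theorem \ref{main}(2). We construct a second set of
equivariant gluing data, whose failure to be consistent cancels the failure in
theorem \ref{torsionglue}. The data $(F,\gamma,t)$ are again taken in $\sKom$,
in degree $0$.

\subsection{The Local Case}

Let $A$ and $\tA$ be as in lemma \ref{thicken}, and assume that $\chi(A)\geq0$.
Let $\Phi$ be the union of $32\chi(A)$ copies of the $G$ set $G/\{\pm1\}$. The
element $-1$ fixes all $64\chi(A)$ points and $\pm i$ fix none. So lemma
\ref{thicken}(d) gives a Lefschetz formula,
\begin{equation}\label{lefschetz}
|1-g|^4\,\str\big(x\mapsto a\,g(x)\big)=|\Phi^g|\,u(a)\quad\text{ for }g\neq1 .
\end{equation}
This is the only place where the sign of $\chi(A)$ matters.

The generators of the fibres of $L$ form a principal $G$ bundle. For connected
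$X$, let $\Phi(X)$ be the set of sections of the associated bundle with fibre
$\Phi$. For connected untwisted $X$, let $\tA(X)$ be the algebra of flat
sections of the associated bundle with fibre $\tA$. It is isomorphic to $\tA$,
and carries well defined maps $\tilde\eps$ and $u$. Restriction identifies it
with the algebra of any connected subspace.

\begin{definition}{($C,b,q$)}
If $\Sigma$ is untwisted, let $C(\Sigma)=\tA(\Sigma)$ and $b_\Sigma=\tilde b$. If
$\Sigma$ is twisted, let $C(\Sigma)$ be the even space of functions on
$\Phi(\Sigma)$, in degree $0$, and let $b_\Sigma$ be the characteristic function
of the diagonal. For $M$ connected and untwisted, set
$$q_M(a_1,\ldots,a_m)=\tilde\eps(a_1\cdots a_m).$$
For $M$ connected and twisted, with elements $a_j$ on the untwisted boundary
components and functions $f_l$ on the twisted components $\Sigma_l$, set
$$q_M(a_1,\ldots,a_m,f_1,\ldots,f_r)=\prod_ju(a_j)\cdot
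\sum_{p\in\Phi(M)}\prod_lf_l(p|_{\Sigma_l}).$$
\end{definition}

\begin{lemma}\label{algebraglue}
In cases \textup{(I)} and \textup{(II)} we have $q_M(b_\Sigma\otimes-)=q_{M'}$.
In case \textup{(III)} we have $|1-g|^4\,q_M(b_\Sigma\otimes-)=q_{M'}$. In cases
\textup{(IV)} and \textup{(V)} we have $q_M(b_\Sigma\otimes-)=0$.
\end{lemma}

\begin{proof}
Case (I) holds because a section over $M'$ is a section over $M$ whose
restrictions to the two copies of $\Sigma$ agree.

In case (II), contracting the form $\tilde\eps(a_1\cdots a_m\cdot-)$ of an
untwisted side with $\tilde b$ inserts the product $a_1\cdots a_m$ into the
other side. If that side is untwisted, we obtain $q_{M'}$. If it is twisted, we
again obtain $q_{M'}$, because $u$ is multiplicative and sections extend
uniquely over the untwisted side.

In cases (III) and (IV), trivialize $L$ on $M$. The two copies of $\Sigma$ are
then identified through the holonomy $g$, where $g=1$ in case (IV). By
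\eqref{handle},
$$q_M(b_\Sigma\otimes a_1\otimes\cdots\otimes a_m)
=\str\big(x\mapsto a_1\cdots a_m\,g^{\pm1}(x)\big).$$
In (IV) this is zero by lemma \ref{thicken}(d). In (III) we have
$\Phi(M')\cong\Phi^g$, and the claim is \eqref{lefschetz}.

In case (V) the contraction contains the factor $(u\otimes u)(\tilde b)=0$.
\end{proof}

\begin{theorem}\label{local}
Theorem \ref{main}\textup{(2)} holds when $A$ is local with residue field $k$.
\end{theorem}

\begin{proof}
Compare lemma \ref{algebraglue} with theorem \ref{torsionglue}. In cases
(I)--(III) the constants cancel. In cases (IV) and (V), one side of \eqref{glue}
vanishes for $q$ and the other vanishes for $t$. So the equivariant data
$$(C\otimes F,\ b\otimes\gamma,\ q\otimes t)$$
are consistent, and lemma \ref{gauge} gives consistent data $(V,c,z)$.

The automorphism $-1$ of $L$ acts as the parity operator on $F(\Sigma)$. It does
the same on $C(\Sigma)$, by lemma \ref{thicken}(b) and because it acts trivially
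on $\Phi$. The complex $V(\Sigma)$ consists of $G$ invariants, so it is purely
even. Thus the data lie in $\Kom$, and in degree $0$ if $A$ does. Let $Z$ be the
strict theory given by lemma \ref{functor}.

On the 2-sphere and on the manifolds $M_{0,m}$ every local system is trivial,
and $F$, $\gamma$ and $t$ reduce to $k$, $1$ and $1$. So $V(S^2)=\tA^G=A$, and
$$z_{M_{0,m}}(a_1,\ldots,a_m)=\tfrac14\tilde\eps(a_1\cdots a_m)
=\eps(a_1\cdots a_m).$$
The element $c_{S^2}=\sum_g(1\otimes g)\tilde b$ is four times the component of
$\tilde b$ in $A\otimes A$, so it is the inverse of the pairing $\eps(aa')$.
Hence the cylinder acts on $V(S^2)$ as the identity, and $Z(S^2)=(A,\eps)$ as a
Frobenius algebra.

Let $M$ be closed and connected. Each local system has weight $1/4$ in
\eqref{orbifold}. The trivial one has $q_M=4\eps(1)$ and
$t_M=\|H_1(M;\ZZ)\|^2$. Those with holonomy group $G$ have $q_M=0$. The others
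are $\ZZ_w\otimes R$ with $w\neq0$, and they have $q_M=64\chi(A)$ and
$t_M=\|H_1(M;\ZZ_w)\|^2/16$. This gives \eqref{closed}.
\end{proof}

\subsection{Products and Residue Fields}

\begin{proof}[Proof of theorem \ref{main}\textup{(2)}]
Consistent gluing data have direct sums. One adds the complexes of connected
surfaces, the elements $c_\Sigma$, and the forms of connected 3-manifolds. The
sphere algebra of a sum is the product of the sphere algebras, and
\eqref{closed} is additive. So we may assume that $A$ is local, with residue
field $K$.

Since $K/k$ is separable, $K$ lifts to a subfield of $A$ in degree $0$, and the
differential vanishes on it. Write $\eps=\tr_{K/k}\circ\,\eps_K$ with $\eps_K$
linear over $K$. The proof of theorem \ref{local} gives consistent data
$(V,c,z)$ over $K$. Regard $V(\Sigma)$ as a complex over $k$. Replace $z_M$ by
$\tr_{K/k}\circ\,z_M$, and replace $c_\Sigma$ by its image under the splitting
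$V\otimes_KV\to V\otimes_kV$ given by the separability idempotent. Over an
algebraic closure of $k$, the new data become the direct sum of the conjugates
of $(V,c,z)$. So they are consistent. Their sphere algebra is $(A,\eps)$, and
applying $\tr_{K/k}$ to the formula for closed manifolds gives \eqref{closed}.
\end{proof}

\begin{proof}[Proof of corollary \ref{ordinary}]
By \cite[theorem 1]{Saw}, a product of Frobenius algebras is the sphere algebra
of a TQFT if and only if each factor is. Theorem \ref{main}(2) applies to every
local factor which is not a field.
\end{proof}

\begin{remark}
Let $A$ lie in degree $0$ and have dimension $n$. Applying \eqref{closed} to
$\Sigma_g\times S^1$ gives the dimensions of the state spaces. The $4^g$ classes
$w$ which are non-zero on $S^1$ each have $\|H_1\|=4^g$. The remaining non-zero
classes have infinite $H_1$, except for $g=1$, where there are three with
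$\|H_1\|=4$. Hence $\dim Z(T^2)=112\,n$, and $\dim Z(\Sigma_g)=64^g\,n$ for
$g\neq1$.
\end{remark}

\section{Obstructions and the Torus}\label{torus}

In this section we prove theorem \ref{main}(3). Both obstructions come from the
finite dimensionality of the homology attached to the torus.

\subsection{Field Factors}

The first obstruction uses reduction along a circle, as suggested in
\cite{Saw}. For theories coming from modular categories it amounts to the known
integrality of the global dimension.

\begin{theorem}\label{integral}
Let $k$ be algebraically closed, and let $Z$ be a symmetric monoidal functor
from $\Cob$ to graded vector spaces. If an idempotent $e$ spans a one
dimensional factor of $Z(S^2)$ and $\lambda=\eps(e)$, then $\lambda^{-2}$ is an
algebraic integer.
\end{theorem}

\begin{proof}
The 2-dimensional theory $Z(-\times S^1)$ makes $B=Z(S^1\times S^1)$ a graded
Frobenius algebra. Let $h$ be its handle element. If $X_g$ is the surface of
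genus $g$ with one boundary circle, then $Z(X_g\times S^1)=h^g$. Let $p:B\to k$
be the value of $S^1\times D^2$ with one ball removed and labelled by $e$. We
have
$$(X_g\times S^1)\cup(S^1\times D^2)=\partial(X_g\times D^2)
=\#^{2g}S^1\times S^2 .$$
The handle element of $Z(S^2)$ acts on $e$ by $\lambda^{-1}$, so
$p(h^g)=\lambda^{1-2g}$ for all $g\geq0$. Applying $p$ to the minimal polynomial
of $h$ shows that $\lambda^{-2}$ is an eigenvalue of $h$.

By \eqref{handle}, $h$ annihilates every nilpotent element of $B$. So $h$ is
nilpotent in each local factor which is not a field. Its non-zero eigenvalues
are therefore its values $h_1,\ldots,h_r$ in the one dimensional factors, which
lie in degree $0$. For $m\geq1$,
$$\sum_jh_j^m=\str(h^m)=\eps_B(h^{m+1})=Z(\Sigma_{m+1}\times S^1)
=\chi\big(Z(\Sigma_{m+1})\big)\in\ZZ .$$
By Newton's identities the $h_j$ are algebraic. The rational function
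$\sum_jh_jT/(1-h_jT)$ has a pole at each $1/h_j$ and has integer Taylor
coefficients. For any non-archimedean absolute value it has no pole in the open
unit disk, so $|h_j|\leq1$. Thus each $h_j$ is an algebraic integer.
\end{proof}

If the algebra $\QQ$ with $\eps(1)=\lambda$ extends, we may take homology and
extend scalars. Theorem \ref{integral} then gives $1/\lambda\in\ZZ$. Conversely,
untwisted gauge theory for a group of order $n$ is defined over $\QQ$ and has
$\lambda=1/n$, see \cite{FQ}. This proves the first sentence of theorem
\ref{main}(3).

\subsection{Higher Operations}

From now on $k=\QQ$. Centre the $n$ balls removed from $S^1\times S^2$ on
distinct circles $S^1\times\{\mathrm{pt}\}$. Dragging a ball once around its
circle defines a \emph{slide} in $\Gamma(M_{1,n})$, and the slides commute. The
group $\Gamma(M_{1,n})$ maps with finite kernel onto $\ZZ^{n-1}\rtimes\ZZ/2$,
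the group of homotopy self-equivalences of a circle with $n$ marked points
\cite{HV}. So the slides of all balls but the first generate a subgroup
$\ZZ^{n-1}$ of finite index. By transfer, the image $T_n$ of its fundamental
class spans $H_{n-1}(\Gamma(M_{1,n});\QQ)$. On a cyclic $\Cinf$ algebra with
$m_1=0$, the class $T_n$ acts as a multilinear form in $n$ variables.

\begin{lemma}\label{countable}
Fix a finite dimensional graded vector space and homogeneous elements
$x_1,x_2,x_3,y$ in it. Consider the cyclic $\Cinf$ structures on this space
which have $m_1=0$ and which extend. Only countably many sequences
$$\tau_p=T_{p+3}(x_1,x_2,x_3,y,\ldots,y),\qquad p\geq0,$$
arise from them.
\end{lemma}

\begin{proof}
Let $Z$ be an extension. Remove $a$ balls from a solid torus and label each by
$y$. The fundamental class of the group of their slides gives a vector
$\psi_a\in H_*Z(T^2)$. Remove $b+3$ balls from a second solid torus and label
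them $x_1,x_2,x_3,y,\ldots,y$. The slides of all but the first give a linear
form $\phi_b$ on $H_*Z(T^2)$. Glue the solid tori to form $S^1\times S^2$. The
product of the two fundamental classes is $\pm T_{a+b+3}$, so
$\phi_b(\psi_a)=\pm\tau_{a+b}$, with signs which do not depend on the algebra
structure.

Since $H_*Z(T^2)$ is finite dimensional, there is a relation
$\psi_r=\sum_{a<r}\rho_a\psi_a$. Applying $\phi_b$ expresses $\tau_{r+b}$ in
terms of earlier terms, for every $b\geq0$. So the sequence is determined by
$r$ and by the rational numbers $\rho_a$ and $\tau_a$ with $a<r$.
\end{proof}

We compute these operations with a version of Morita's trace \cite{Mor}. Let $A$
be a cyclic $\Cinf$ algebra with $m_1=0$. Choose a homogeneous basis, and let
$\xi_a$ be the generator of degree $-|a|-1$ dual to the suspension of $a$. The
$\Cinf$ structure is a square zero derivation $\partial$ of the completed free
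Lie algebra on the $\xi_a$. In the completed tensor algebra, write
$\partial\xi_a=\sum_{a'}D_{aa'}\xi_{a'}$. Let $\Tr(A)$ be the image of the
supertrace of the matrix $D$ in the completed graded symmetric algebra.

The part of $\Tr(A)$ of polynomial degree $n$ is the graded antisymmetrization
of the form
$$(a_1,\ldots,a_n)\mapsto\str m_{n+1}(a_1,\ldots,a_n,-).$$
This is the action of a chain $\sigma_n$ of degree $n-1$, a signed sum of graphs
with one vertex, one loop and $n$ legs. The chain $\sigma_n$ is a cycle. Indeed,
its boundary has two kinds of terms. Those in which the new edge lies on the
loop cancel, as they form the supertrace of the square of an odd operator. The
others contain a fully antisymmetrized $m_j$ with $j\geq2$, which is zero by the
shuffle relations.

By theorem \ref{graphs}, the class of $\sigma_n$ is a rational multiple of
$T_n$, and the multiple does not depend on $A$. So lemma \ref{countable} also
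holds with $\sigma_{p+3}$ in place of $T_{p+3}$.

The example below is built from a one dimensional homotopy module over truncated
polynomial algebras. Efimov used such modules in the associative setting to
produce unexpected traces \cite{Efi}.

\begin{theorem}
There is a unital cyclic $\Cinf$ algebra over $\QQ$ with $m_1=0$ which does not
extend, and whose underlying algebra is local, of dimension $110$ and Euler
characteristic $2$.
\end{theorem}

\begin{proof}
Let
$$B=\QQ[x_1,x_2,x_3]/(x_1^3,x_2^3,x_3^3)\otimes\Lambda(y),$$
where $|x_1|=-2$, $|x_2|=|x_3|=0$ and $|y|=-1$. Give its augmentation ideal
$\bar B$ the monomial basis, and let $(\Omega,\partial)$ be the completed tensor
algebra associated to $\bar B$ as above. The generators $\xi_1,\xi_2,\xi_3,\zeta$
dual to $x_1,x_2,x_3,y$ are cycles of degrees $1,-1,-1,0$.

The complex $\Omega$ is a product of finite dimensional subcomplexes, indexed by
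the weights in the four variables. It computes $\Ext_B(\QQ,\QQ)$, to which the
K\"unneth formula applies. The factor $\Lambda(y)$ contributes the powers of
$\zeta$, in degree $0$. The periodic resolution shows that $\QQ[x]/(x^3)$
contributes one class of each word length $\ell$. Its weight is $3j$ if
$\ell=2j$, and $3j+1$ if $\ell=2j+1$. So a homology class of $x$-weight
$(n,n,n)$ has degree $2n-3\ell$, which is $0$ or $-1$. There is none in
degree $-2$.

Given $f=\sum f_p\zeta^p\in\QQ[[\zeta]]$, set $\theta_1=\xi_1\xi_2\xi_3f$. This
is a cycle of degree $-1$. We choose elements $\theta_n$ of degree $-1$ and
$x$-weight $(n,n,n)$ such that
$$\partial\theta_n=\sum_{a+b=n}\theta_a\theta_b .$$
This is possible by induction, since the right hand side is a cycle of degree
$-2$. The sum $\theta=\sum_n\theta_n$ satisfies $\partial\theta=\theta^2$.

Adjoin to $\bar B$ a basis element $w$ of degree $0$, with dual generator
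$\omega$. Define $\partial\omega=\theta\cdot\omega$, using the adjoint action of
the tensor algebra on the free Lie algebra. Then
$\partial^2\omega=(\partial\theta-\theta^2)\cdot\omega=0$, so we obtain a
$\Cinf$ algebra. Adjoining a strict unit gives a $\Cinf$ algebra
$N=B\oplus\QQ w$. Let
$$A_f=N\oplus N^*$$
be the square zero extension by the dual module. With the evaluation pairing it
is a unital cyclic $\Cinf$ algebra. Under $m_2$ it is spanned by $1$ and
nilpotent elements, so it is local. Since $\dim B=54$ and $\chi(B)=0$, it has
dimension $110$ and Euler characteristic $2$. Its underlying graded space does
not depend on $f$.

We compute the coefficient of $\xi_1\xi_2\xi_3\zeta^p$ in $\Tr(A_f)$. As a
homotopy $B$ module, $A_f=B\oplus B^*\oplus\QQ w\oplus\QQ w^*$. The first two
summands are strict modules, so they contribute nothing in polynomial degree
greater than one. The part of $\theta\cdot\omega$ which ends in $\omega$ is
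$\theta\omega$, so the third summand contributes the image of $\pm\theta$. By
invariance of the pairing, the fourth contributes the image of $\pm S(\theta)$,
where $S$ is the antipode. These two signs do not depend on $f$ or $p$. On the
symmetric algebra, $S$ acts by $(-1)^n$ in polynomial degree $n$. Only
$\theta_1$ has $x$-weight $(1,1,1)$, so the coefficient is
$$\big(\pm1\pm(-1)^{p+3}\big)f_p .$$

This is $\pm2f_p$ for all $p$ of one parity. As $f$ varies we obtain uncountably
many sequences. By lemma \ref{countable}, only countably many of them come from
algebras which extend. So some $A_f$ does not extend.
\end{proof}

The homology of this algebra is a local graded Frobenius algebra which is not a
field and has $\chi>0$. This completes the proof of theorem \ref{main}.

\end{document}
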